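# Holonomy Spin Foam Models: Convergence of the EPRL State Sum and Spectrum of the Transfer Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Lie groups relevant to gravity, the transfer operators of holonomy spin foam models contain unbounded sums over spins and have remained formal. We prove that these sums converge for the EPRL model with the usual face amplitude $2j+1$, without cutoff, quantum deformation or rescaling of the vertex. This holds in Lorentzian signature for every Immirzi parameter $\gamma$, and in Riemannian signature for $\gamma\neq1$. It applies to every closed connected triangulation in which all triangles lie in at least four 4-simplices and some triangle lies in more. In particular it applies to the barycentric subdivision of any closed simplicial 4-manifold.

The resulting transfer operator on the $\mathrm{SU}(2)$ spin network space is positive and of trace class. Its Hamiltonian has discrete spectrum, and its long time limit is a projector of finite rank. For large $|\gamma|$ the Lorentzian model has a unique ground state and a spectral gap that is uniform in the spatial volume.

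## 1 Introduction

Dittrich, Hellmann and Kamiński [1] derived the general form of the transfer operator $T$ of a holonomy spin foam model, leaving convergence aside. They discussed how a Hamiltonian might be extracted from $T$, and whether its powers might tend to a projector of large rank, as a theory with constraints would require. A related transfer matrix was studied in [2]. For the EPRL model [3] these questions meet a basic obstacle. A time step in general contains bubbles, so even a single matrix element of $T$ is an infinite sum over spins.

Finiteness of such sums is known for versions of the Barrett–Crane model [4, 5, 6, 7] and for quantum deformations of the EPRL model [8]. The undeformed Lorentzian EPRL vertex is finite at fixed spins [9, 10]. The sums over spins have been studied by asymptotic estimates and numerically [11, 12, 13, 14], with evidence for a divergent self-energy and for convergence of some other small diagrams. The closest general result we know is that of Miković and Vojinović [15]. They obtain convergence after dividing each vertex amplitude by $\prod_f(2j_f+1)^p$ with $p>2$, and leave the actual model, $p=0$, open. Recent work still uses a spin cutoff [16], or treats the amplitudes as Hilbert–Schmidt operators in a general framework [17].

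The aim of this paper is to prove convergence at $p=0$ on a class of triangulations that exists on every triangulable 4-manifold, and to draw the consequences for $T$. We use Christensen's spanning tree method [7], together with two new ingredients. The first is a bound on the projected representation matrices that is independent of the spin. The second is an estimate for the norm of the vertex amplitude that gains decay both from $\mathrm{SU}(2)$ invariance and from averaging over spins.

Section 2 sets up the models. In section 3 we derive a convergence criterion for general 2-complexes and apply it to triangulations, and in section 4 we add boundaries. Section 5 shows that the EPRL models satisfy the hypothesis of the criterion. The transfer operator and its spectrum are treated in section 6, and section 7 discusses the scope of the results.

## 2 The models

### 2.1 The data

Let $G$ be a unimodular Lie group containing $H=\mathrm{SU}(2)$. We write $D^j$ for the spin $j$ representation on $V_j$, and $d_j=2j+1$. Haar measures of compact groups are normalised to one.

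A model assigns to each allowed spin a unitary representation $\rho_j$ of $G$ and an isometric $H$-intertwiner $Y_j$ from $V_j$ into it. The simplicity operator of [1] is then $\tilde E=Y_jY_j^\dagger$. We put
$$A_j(g)=Y_j^\dagger D_{\rho_j}(g)Y_j ,$$
and $A_j=0$ if $j$ is not allowed. For $h,h'\in H$ we have
$$A_j(hgh')=D^j(h)A_j(g)D^j(h'),\qquad A_j(g^{-1})=A_j(g)^\dagger. \tag{1}$$
The symbol $\|\cdot\|$ denotes the Hilbert–Schmidt norm of a matrix or tensor, and $\|\cdot\|_p$ the $L^p$ norm of a function.

**Definition 1 (Tame model).** A model is *tame* if $w(g)=\sup_j\|A_j(g)\|$ belongs to $L^p(G)$ for all $2<p<3$.

We group the spins into blocks $S_J=\{j: J\le d_j<2J\}$ with $J=1,2,4,\dots$. The block $S_J$ has $J$ elements. We write
$$w_J(g)=\max_{j\in S_J}\|A_j(g)\|,\qquad c_J(t)=\|w_J\|_{1/t}.$$
In a tame model $c_J(t)$ is bounded in $J$ for each $t\in(\frac13,\frac12)$.

### 2.2 The partition function

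Let $\mathcal C$ be a finite 2-complex with oriented faces. We assume that each edge has two distinct ends and that each face $f$ is bounded by a simple cycle. The number $n_f\ge2$ of vertices of $f$ is its *order*. The vertex graph $\Gamma_v$ has a node for each edge at $v$ and a link for each face at $v$, and is assumed connected.

The vertex amplitude is the tensor
$$\mathcal A_v(j)=\int\prod_{e\ni v,\ e\neq e_0}\mathrm dg_e\ \bigotimes_{f\ni v}A_{j_f}(g_f),\qquad g_f=g_e^{-1}g_{e'},\quad g_{e_0}=1, \tag{2}$$
where $f$ passes from $e'$ to $e$ at $v$, and $e_0$ is any one edge at $v$. It is $H$-invariant at every node. The partition function is
$$\mathcal Z(\mathcal C)=\sum_j\prod_f d_{j_f}^{\alpha_f}\ \mathrm{Tr}\bigotimes_v\mathcal A_v(j), \tag{3}$$
where $\mathrm{Tr}$ contracts the indices along the edges. The usual face amplitude [18] is $\alpha_f=1$. For compact $G$, expanding the partition function of [1] in characters gives a sum of this form, with face amplitude $\dim(\rho)\,\tilde\omega^\rho\,\mathrm d_e(\rho)^{n_f}$ in the notation used there.

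By the Cauchy–Schwarz inequality, contracting two tensors over all their common indices gives a tensor whose norm is at most the product of their norms. Merging the vertices one at a time shows that (3) is dominated term by term by
$$\bar{\mathcal Z}(\mathcal C)=\sum_j\prod_f d_{j_f}^{\alpha_f}\prod_v\|\mathcal A_v(j)\|. \tag{4}$$
The same argument applies to the absolute values of the components in an orthonormal intertwiner basis. Hence $\bar{\mathcal Z}<\infty$ implies that the sum over spins and intertwiners converges absolutely.

## 3 Convergence for general models

Throughout this section the model is tame.

**Definition 2 (Weighting).** A *weighting* of $\mathcal C$ consists of numbers $t_{vf}\in(\frac13,\frac12)$, one for each pair $v\in f$, such that for every $v$ the vector $(t_{vf})_{f\ni v}$ is a convex combination of indicator vectors of spanning trees of $\Gamma_v$.

By Edmonds' theorem [19], a nonnegative vector is such a combination exactly when the links within any $s\geq1$ nodes have total weight at most $s-1$, with equality for the set of all nodes.

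### 3.1 The vertex amplitude

Fix a weighting and a vertex $v$, and write $t_f=t_{vf}$. The first lemma is the Hölder form of Christensen's argument [7].

**Lemma 1.** For nonnegative measurable functions $\phi_f$ on any unimodular Lie group,
$$\int\prod_{e\ne e_0}\mathrm dg_e\prod_{f\ni v}\phi_f(g_f)\le\prod_{f\ni v}\|\phi_f\|_{1/t_f}.$$

*Proof.* Choose probabilities $\theta_\tau$ on the spanning trees with $t_f=\sum_{\tau\ni f}\theta_\tau$. Then
$$\prod_f\phi_f=\prod_\tau\Big(\prod_{f\in\tau}\phi_f^{1/t_f}\Big)^{\theta_\tau}.$$
Apply Hölder's inequality with exponents $1/\theta_\tau$. For each tree the change of variables to $(g_f)_{f\in\tau}$ preserves Haar measure, so the integral of the bracket is $\prod_{f\in\tau}\int\phi_f^{1/t_f}$. Collecting powers gives the claim. ∎

Taking $\phi_f=w$ shows that (2) converges absolutely and is bounded in the spins. To obtain decay we apply the lemma on $G\times G$ instead. For $S\subset S_J$ define
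$$F_S(g,g')=\sum_{j\in S}\operatorname{tr}\big(A_j(g)A_j(g')^\dagger\big).$$

**Lemma 2.** For $t\in(\frac13,\frac12)$ we have $\|F_S\|_{1/t}\le |S|^{1-t}J^{-2t}c_J(t)^2$.

*Proof.* Pointwise, $|F_S(g,g')|\le|S|\,w_J(g)w_J(g')$. By (1) and Schur orthogonality,
$$\int_{H\times H}\mathrm dh\,\mathrm dh'\,|F_S(hgh',g')|^2=\sum_{j\in S}\frac{\|A_j(g)\|^2\|A_j(g')\|^2}{d_j^2}\le\frac{|S|}{J^2}\,w_J(g)^2w_J(g')^2 .$$
Let $p=1/t>2$. Both $\mathrm dg$ and $w_J$ are invariant under $g\mapsto hgh'$, so we may insert this average into $\int|F_S|^p$. Bounding $|F_S|^{p-2}$ pointwise gives
$$\int_{G\times G}|F_S|^p\le|S|^{p-1}J^{-2}\,\|w_J\|_p^{2p}.\qquad∎$$

Now choose a block $S_{J_f}$ for each face. For a set $R$ of faces let $\langle\cdot\rangle_R$ be the uniform average over $j_f\in S_{J_f}$, $f\in R$. The other spins are held fixed at arbitrary values in their blocks. Put
$$M_v=\prod_{f\ni v}c_{J_f}(t_{vf})\,J_f^{-t_{vf}}.$$

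**Lemma 3.** For every set $R$ of faces, including the empty set,
$$\big\langle\|\mathcal A_v\|^2\big\rangle_R\le M_v^2\prod_{f\ni v,\ f\in R}J_f^{-t_{vf}} .$$

*Proof.* Let $S(f)=S_{J_f}$ for $f\in R$ and $S(f)=\{j_f\}$ otherwise. Using two copies of (2), and summing over the spins at $v$,
$$\sum_{j_f\in S(f)}\|\mathcal A_v(j)\|^2=\int\prod_{e\ne e_0}\mathrm dg_e\,\mathrm dg'_e\prod_{f\ni v}F_{S(f)}(g_f,g'_f).$$
By Lemma 1 for $G\times G$ and Lemma 2, this is at most $M_v^2\prod_{f\ni v}|S(f)|^{1-t_f}$. Divide by $\prod_{f\ni v}|S(f)|$. ∎

### 3.2 The sum over spins

The gain from averaging has to be shared between the $n_f$ vertices that depend on $j_f$. We use Finner's inequality [20]: if each of a family of independent random variables enters at most $n$ of the nonnegative functions $u_v$, then $\langle\prod_vu_v\rangle\le\prod_v\langle u_v^n\rangle^{1/n}$.

**Lemma 4.** For any set $U$ of vertices, the average over all spins in their blocks satisfies
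$$\Big\langle\prod_{v\in U}\|\mathcal A_v\|\Big\rangle\le\prod_{v\in U}\prod_{f\ni v}c_{J_f}(t_{vf})\,J_f^{-(1+1/n_f)\,t_{vf}} .$$

*Proof.* We may assume $M_v>0$. Let $u_v=\|\mathcal A_v\|/M_v$, and let $\langle\cdot\rangle_n$ average over the faces of order $n$. Define
$$u_v^{(1)}=u_v,\qquad u_v^{(n)}=\big\langle(u_v^{(n-1)})^n\big\rangle_n^{1/n}.$$
Applying Finner's inequality for $n=2,3,\dots$, up to the largest order $n_*$, gives $\langle\prod_{v\in U} u_v\rangle\le\prod_{v\in U} u_v^{(n_*)}$.

Fix $v$ and put
$$\beta_n=\prod_{f\ni v,\ n_f=n}J_f^{-t_{vf}},\qquad X_1=u_v^2,\qquad X_n=\langle X_{n-1}\rangle_n/\beta_n .$$
Lemma 3, with $R$ the faces of order at most $n$, says that $X_n\le1$. We claim that
$$u_v^{(n)}\le\beta_2^{1/2}\cdots\beta_n^{1/n}\,X_n^{1/(n+1)}.$$
This is an equality for $n=1$. If it holds for $n-1$, then
$$u_v^{(n)}\le\beta_2^{1/2}\cdots\beta_{n-1}^{1/(n-1)}\langle X_{n-1}\rangle_n^{1/n}=\beta_2^{1/2}\cdots\beta_n^{1/n}X_n^{1/n},$$
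and $X_n^{1/n}\le X_n^{1/(n+1)}$. Thus $u_v^{(n_*)}\le\prod_{f\ni v}J_f^{-t_{vf}/n_f}$, as required. ∎

**Theorem 1.** For a tame model and a weighting of $\mathcal C$, let
$$\delta_f=\Big(1+\frac1{n_f}\Big)\sum_{v\in f}t_{vf}-1-\alpha_f .$$
Then
$$\bar{\mathcal Z}(\mathcal C)\le\prod_f\Big(2^{|\alpha_f|}\sum_{J=1,2,4,\dots}J^{-\delta_f}\prod_{v\in f}c_J(t_{vf})\Big). \tag{5}$$
If $\delta=\min_f\delta_f>0$, the state sum converges absolutely, and cutting off the spins at $\Lambda$ changes it by $O(\Lambda^{-\delta})$.

*Proof.* A choice of blocks contains $\prod_fJ_f$ terms of (4), and on it $d_{j_f}^{\alpha_f}\le2^{|\alpha_f|}J_f^{\alpha_f}$. Apply Lemma 4 to all vertices and sum over the blocks. The series in (5) are dominated by geometric series, whose tails give the last statement. ∎

### 3.3 Triangulations

By a triangulation we mean a finite gluing of 4-simplices into a manifold in which no two faces of one simplex are identified. The order of a triangle is the number of 4-simplices containing it. For a closed manifold it is the order of the dual face.

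All vertex graphs are now the complete graph on five nodes. Since $\frac12\binom s2\le s-1$ for $s\le4$, any ten numbers in $(\frac13,\frac12)$ with sum $4$ satisfy Edmonds' conditions.

**Theorem 2.** Consider a tame model with face amplitude $2j+1$.

(a) Let $\mathcal C$ be dual to a closed connected triangulation in which all triangles have order at least four, and some triangle has order at least five. Then $\bar{\mathcal Z}(\mathcal C)<\infty$.

(b) Let $\mathcal C$ be dual to the barycentric subdivision of a closed 4-manifold decomposed into convex polytopes, with each 2-cell in at least three 4-cells. Then one can take $\delta=\frac15$, and $\bar{\mathcal Z}(\mathcal C)\le C^V$, where $V$ is the number of 4-simplices and $C$ depends only on the model.

*Proof.* (a) The weighting $t_{vf}=\frac25$ gives $\delta_f=\frac25(n_f-4)$, so only the faces of order four need attention. For each such face $f$, connectedness gives a chain
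$$f=f_0,\ v_1,\ f_1,\ \dots,\ v_k,\ f_k$$
with $v_i$ in both $f_{i-1}$ and $f_i$, and $n_{f_k}\ge5$. Increase each $t_{v_if_{i-1}}$ by $\eta$ and decrease each $t_{v_if_i}$ by $\eta$. This preserves the sum at every vertex. It raises $\sum_vt_{vf}$ by $\eta$, lowers the corresponding sum for $f_k$ by $\eta$, and leaves those of all other faces unchanged. Doing this for every face of order four, with $\eta>0$ small, gives a weighting with all $\delta_f>0$.

(b) A simplex of the subdivision is a chain of cells $\sigma_0\subset\dots\subset\sigma_4$. Its triangles arise by omitting two cells $\sigma_i,\sigma_k$ with $i<k$. If $k>i+1$, each omitted cell can be restored in two ways, independently, so the order is four. There are six such triangles. For the other four $k=i+1$, and the completions are the incident vertex–side pairs of a polygon with at least three sides. Their order is therefore at least six.

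Give the first kind the weight $\frac{11}{25}$ and the second $\frac{17}{50}$. The sum at each vertex is $4$, and $\delta_f=\frac15$ or $\delta_f\ge\frac{19}{50}$ respectively. There are $10V$ pairs $v\in f$ and at most $\frac52V$ faces, so (5) gives the exponential bound. ∎

Theorem 1 also says something about triangles of lower order. The rescaled vertex of [15] corresponds to $\alpha_f=1-pn_f$. With $t_{vf}=\frac25$ we find that $p>\frac25$ suffices on every closed triangulation in our sense. For simplicial complexes, where $n_f\ge3$, it suffices that $p>\frac2{15}$.

## 4 Boundaries and Hilbert spaces

From now on $\alpha_f=1$ unless stated otherwise. Let $\Delta$ be a triangulation of a compact connected manifold with boundary, and $\Gamma$ the graph dual to its boundary. The boundary Hilbert space is the $\mathrm{SU}(2)$ spin network space
$$\mathcal H_\Gamma=\bigoplus_{j_\partial}\ \bigotimes_{\text{nodes}}\mathrm{Inv}_H\Big(\bigotimes_{\text{links at the node}}V_j\Big),$$
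with duals taken according to the orientations of the links.

As for the trimmed complexes of [1], boundary triangles are dual to half faces. In orthonormal components the amplitude is
$$\Psi_\Delta(j_\partial)=\prod_{f\ \text{boundary}}d_{j_f}^{1/2}\ \sum_{j_{\rm int}}\ \prod_{f\ \text{interior}}d_{j_f}\ \mathrm{Tr}_{\rm int}\bigotimes_v\mathcal A_v(j). \tag{6}$$
Contracting two such amplitudes joins half faces to faces with amplitude $d_j$.

**Definition 3 (Admissible triangulation).** We call $\Delta$ *admissible* if interior triangles have order at least four, boundary triangles have order at least two, and at least one of these inequalities is strict.

**Proposition 1.** For a tame model and admissible $\Delta$, the sum (6) converges in norm to a vector of $\mathcal H_\Gamma$. Its squared norm is the partition function of the double $D\Delta$.

*Proof.* The double satisfies the hypothesis of Theorem 2(a). Orient the faces of the mirror copy in reverse. By (1) its vertex tensors are then the adjoints of the original ones. The norm of (6) is at most
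$$\bar\Psi(j_\partial)=\prod_{\text{boundary}}d_{j_f}^{1/2}\sum_{j_{\rm int}}\prod_{\text{interior}}d_{j_f}\prod_v\|\mathcal A_v(j)\|,$$
and $\sum_{j_\partial}\bar\Psi(j_\partial)^2=\bar{\mathcal Z}(D\Delta)<\infty$. Dominated convergence gives the first claim. Regrouping the absolutely convergent sum gives the second. ∎

## 5 The EPRL models

We now show that the EPRL models are tame.

### 5.1 Lorentzian signature

Here $G=\mathrm{SL}(2,\mathbb C)$, $\rho_j$ is the principal series representation $(\gamma j,j)$, and $Y_j$ embeds its lowest spin. Every group element can be written $g=h\,e^{r\sigma_3/2}h'$ with $r\geq0$. The Haar measure is a fixed multiple of $\sinh^2r\,\mathrm dr\,\mathrm dh\,\mathrm dh'$.

**Proposition 2.** For all real $\gamma$ and all $j\ge\frac12$,
$$\|A_j(g)\|\le\frac9{\sinh r},$$
while $A_0(g)=r/\sinh r$. Hence the model is tame, with bounds independent of $\gamma$.

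*Proof.* The matrix $A_j(e^{r\sigma_3/2})$ is diagonal, with entries (see [21])
$$a_m(r)=e^{-(j-i\gamma j+m+1)r}\,{}_2F_1\big(j+m+1,\ j+1-i\gamma j;\ 2j+2;\ 1-e^{-2r}\big).$$
With $q(x)=xe^{-r}+(1-x)e^r$, Euler's integral gives
$$a_m(r)=d_j\binom{2j}{j+m}e^{-mr}\int_0^1\mathrm dx\ x^{j+m}(1-x)^{j-m}\,q(x)^{-j-1+i\gamma j}. \tag{7}$$
For $j=0$ this is $r/\sinh r$.

For $j\ge\frac12$, put $s=\sinh(r/2)$ and $\ell(x)=xe^{-r/2}+(1-x)e^{r/2}$. Taking absolute values under the integral and using the binomial theorem,
$$\sum_m|a_m|\le d_j\int_0^1\mathrm dx\ \ell^{2j}q^{-j-1}.$$
Substitute $y=xe^{-r/2}/\ell$. Then $\mathrm dy=\mathrm dx/\ell^2$ and $q=\ell^2\big(1+4s^2y(1-y)\big)$. Using the symmetry $y\leftrightarrow1-y$,
$$\sum_m|a_m|\le d_j\int_0^1\frac{\mathrm dy}{\big(1+4s^2y(1-y)\big)^{j+1}}\le2d_j\int_0^\infty\frac{\mathrm dy}{(1+2s^2y)^{j+1}}=\frac{d_j}{js^2}\le\frac4{s^2}.$$
Unitarity gives $|a_m|\le1$. Therefore $\|A_j\|^2=\sum_m|a_m|^2$ is at most both $4/s^2$ and $(4/s^2)^2$. Use the first bound for $s\le2$ and the second for $s\ge2$. As $\sinh r=2s\sqrt{1+s^2}$, both give $\|A_j\|\sinh r\le4\sqrt5<9$.

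Thus $w\le(9+r)/\sinh r$, and $\int_0^\infty(9+r)^p\sinh^{2-p}r\,\mathrm dr$ is finite for $2<p<3$. ∎

### 5.2 Riemannian signature

Now $G=\mathrm{SU}(2)\times\mathrm{SU}(2)$, $H$ is the diagonal subgroup, and $0<\gamma\ne1$. We have $\rho_j=(j^+,j^-)$ with $j^\pm=\frac12|1\pm\gamma|\,j$, and $j$ is allowed when both are spins. Let $e^{\pm i\vartheta}$, with $0\le\vartheta\le\pi$, be the eigenvalues of $(g^+)^{-1}g^-$. The distribution of $\vartheta$ is $\frac2\pi\sin^2\vartheta\,\mathrm d\vartheta$.

**Proposition 3.** For all $j$,
$$\|A_j(g)\|\le\frac{1+\gamma}{|1-\gamma|}\,\frac9{\sin\vartheta}.$$
Hence the model is tame.

*Proof.* We may assume that $j>0$ is allowed. Let $\xi=|j^+,j^+\rangle\otimes|j^-,\pm j^-\rangle$, with the upper sign for $\gamma<1$ and the lower for $\gamma>1$. Its spin $j$ component has squared norm $1$ in the first case and $d_j/d_{j^+}$ in the second, by the extremal Clebsch–Gordan coefficients.

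Let $Q$ be the $H$-average of $|\xi\rangle\langle\xi|$. The restriction of $\rho_j$ to $H$ is multiplicity free, so Schur's lemma gives
$$Y_jY_j^\dagger\le b\,Q,\qquad b=\max(d_j,d_{j^+})\le6j^+ .$$
Write $R^\pm$ for the rotations defined by $g^\pm$, and $\mathrm dn$ for the normalised measure on $S^2$. The overlap formula for coherent states yields
$$\|A_j(g)\|^2\le b^2\operatorname{tr}\big(QD_{\rho_j}(g)QD_{\rho_j}(g)^\dagger\big)=b^2\int\mathrm dn\,\mathrm dn'\prod_\pm\Big(1-\tfrac14|n-R^\pm n'|^2\Big)^{2j^\pm}.$$
By $1-x\le e^{-x}$, $j^-\le j^+$ and the triangle inequality, the integrand is at most
$$\exp\Big(-\tfrac{j^-}4|n-R^+n'|^2-\tfrac{j^-}8|R^+n'-R^-n'|^2\Big).$$
The integral of the first factor over $n$ is at most $1/j^-$. In the second factor $|R^+n'-R^-n'|^2=4(1-z^2)\sin^2\vartheta$, where $z$ is the component of $n'$ along the axis of $(R^+)^{-1}R^-$. Since $1-z^2\ge1-|z|$, its integral is at most $2/(j^-\sin^2\vartheta)$. Therefore $\|A_j\|\le6\sqrt2\,j^+/(j^-\sin\vartheta)$. ∎

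Theorems 1 and 2 and Proposition 1 thus apply in both signatures. The excluded value $\gamma=1$ is $\mathrm{SU}(2)$ BF theory, for which $\|A_j\|=\sqrt{d_j}$.

We record two further properties. First, the 4-simplex amplitude with all spins zero is a number $\Omega>0$ independent of $\gamma$, since $A_0$ is positive and independent of $\gamma$.

Second, the orientations of closed faces are irrelevant. In both signatures $g=hkh'$, where $A_j(k)$ is diagonal and $\epsilon=i\sigma_2\in H$ conjugates $k$ to $k^{-1}$. Then (1) gives $\overline{A_j(g)}=D^j(\epsilon)A_j(g)D^j(\epsilon)^{-1}$. The trace around a face is therefore real, and reversing the face only conjugates it.

## 6 The transfer operator

### 6.1 Existence and spectrum

Let $\Sigma$ be a closed connected 3-manifold and $\Delta$ an admissible triangulation of $\Sigma\times[0,1]$, with boundary graphs $\Gamma_0$ and $\Gamma_1$. We read (6) as an operator $\mathcal B:\mathcal H_{\Gamma_0}\to\mathcal H_{\Gamma_1}$. A time step consists of this slab followed by its mirror image, so the transfer operator is
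$$T=\mathcal B^\dagger\mathcal B .$$
Let $\mathcal C_N$ be dual to the triangulation of $\Sigma\times S^1$ made of $N$ time steps.

Admissible slabs always exist. Given a simplicial or cubical decomposition of $\Sigma$, take the barycentric subdivision of the prisms in $\Sigma\times[0,1]$. We call it the *barycentric slab*. Its double has the form considered in Theorem 2(b), so it is admissible.

**Theorem 3.** For the EPRL models of section 5 and any admissible slab, $\mathcal B$ is Hilbert–Schmidt. The operator $T$ is positive and of trace class, it is the trace norm limit of its spin cutoff versions, and
$$\operatorname{tr}T^N=\mathcal Z(\mathcal C_N).$$
Suppose $T\ne0$, and let $\lambda_0$ be its largest eigenvalue. Then the Hamiltonian $-\log T$ on $(\ker T)^\perp$ is self-adjoint and bounded below, and has discrete spectrum. The powers $(T/\lambda_0)^N$ converge in trace norm to a projector of finite rank.

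*Proof.* By Proposition 1 the cutoff versions of $\mathcal B$ converge in Hilbert–Schmidt norm. Hence those of $\mathcal B^\dagger\mathcal B$ converge in trace norm. By Theorem 2 the sum $\mathcal Z(\mathcal C_N)$ converges absolutely, and grouping it by slabs gives $\operatorname{tr}T^N$. The remaining statements follow from the spectral theorem, as the eigenvalues of $T$ are summable. ∎

### 6.2 Example: The cubic lattice

The terms of (6) are not positive, so we should exclude that they cancel completely. For the cubic lattice this can be done for every $\gamma$ by repeated reflections, in the manner of the chessboard estimates of [22].

**Proposition 4.** Let $\Sigma=(\mathbb R/2^k\mathbb Z)^3$, $k\ge2$, be divided into unit cubes, and let the barycentric slab have $V$ simplices. Then $\lambda_0\ge\Omega^{2V}>0$.

*Proof.* For a region $X$ of the slab let $\mathcal Z_0(X)$ be its amplitude with spin zero on all triangles in $\partial X$. Extending the spins by zero shows that this sum converges absolutely. Suppose $X$ consists of a region $X'$ and its mirror image. As in Proposition 1, $\mathcal Z_0(X)$ is the squared norm of a vector indexed by the labels on the mirror. One component of this vector is $\mathcal Z_0(X')$, so $\mathcal Z_0(X)\ge|\mathcal Z_0(X')|^2$.

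Successive halving along coordinate hyperplanes reduces the slab to $[0,\frac12]^4$. Its 24 simplices are given by the orderings of the coordinates. Two more halvings lead to the region $x_1\le x_2$, $x_3\le x_4$, which has six simplices. Its only interior triangle is $x_1=x_3\le x_2=x_4$. In a tetrahedron containing this triangle the other three spins vanish, so $H$-invariance forces its spin to vanish too.

This region therefore has $\mathcal Z_0=\Omega^6$. Retracing the steps gives $\langle0|\mathcal B|0\rangle\ge\Omega^V$, where $|0\rangle$ is the state with all spins zero. ∎

### 6.3 Example: The product slicing

In [1] the complex is the 2-skeleton of $\mathcal C_s\times\mathbb R$, with unit time steps. Take $\mathcal C_s$ dual to a 3-dimensional triangulation in which every edge lies in at least four tetrahedra. Then all faces have order at least four, and each vertex graph is the complete graph on six nodes with one link removed.

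The constant $t_{vf}=\frac5{14}$ satisfies Edmonds' conditions and gives $\delta_f\ge\frac{11}{14}-\alpha_f$. By the doubling argument of Proposition 1, the one-step transfer operator is Hilbert–Schmidt whenever the face amplitudes are $O(d_j^\alpha)$ with $\alpha<\frac{11}{14}$.

In particular this covers the Riemannian EPRL operator $\mu^\dagger W\mu$ of [1] for edge factors $0\le\mathrm d_e(\rho)\le\dim(\rho)^{-1/6}$. Its face amplitudes are then at most $\dim(\rho)^{1/3}=O(d_j^{2/3})$.

### 6.4 A gap uniform in the volume

We return to the barycentric slab and the face amplitude $2j+1$.

**Theorem 4.** Fix $\kappa>0$ and $q\ge4$. There is a $\gamma_0$ such that the following holds in the Lorentzian model for $|\gamma|\ge\gamma_0$. For every closed connected simplicial or cubical $\Sigma$ with at most $q$ 3-cells around each edge, the largest eigenvalue $\lambda_0$ of $T$ is positive and simple, and all other eigenvalues are at most $e^{-\kappa}\lambda_0$.

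In the Riemannian model the same holds for all but finitely many $\gamma$ in any given compact set $I\subset(0,\infty)\setminus\{1\}$.

*Proof.* Use the weighting of Theorem 2(b). All orders are at most $2q$. Let $\hat c_J$ be the larger of $c_J(\frac{11}{25})$ and $c_J(\frac{17}{50})$. By Propositions 2 and 3 there is a constant $c\ge1$ with $\hat c_J\le c$ for all $J$ and all $\gamma$ under consideration.

(a) *A small parameter.* Define
$$\varepsilon=2\max(1,c^{10}/\Omega)^{2q}\sum_{J=2,4,\dots}J^{-1/5}\,\hat c_J .$$
For $j,r>0$ the phase $\gamma j\log q(x)$ in (7) has non-vanishing derivative. By the Riemann–Lebesgue lemma $a_m(r)\to0$ as $|\gamma|\to\infty$. Dominated convergence gives $\hat c_J\to0$ for each $J\ge2$, and then $\varepsilon\to0$.

In the Riemannian case a given $j>0$ is allowed for only finitely many $\gamma\in I$. Outside a finite set, any prescribed initial part of the series therefore vanishes. So in both cases $\varepsilon$ can be made as small as we wish.

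(b) *Polymers.* Call two faces of $\mathcal C_N$ adjacent if they share a vertex. A polymer is a nonempty connected set of faces, and two polymers are compatible if they share no vertex. Each term of (3) factorises over the connected components of $\{f:j_f\ne0\}$, and every other vertex contributes $\Omega$. With $V$ the number of simplices in a slab,
$$\mathcal Z(\mathcal C_N)=\Omega^{2NV}\,\Xi_N,\qquad\Xi_N=\sum_{\{P_i\}\ \text{compatible}}\ \prod_iz(P_i).$$
Here $z(P)$ is the sum over nonzero spins on $P$ of the amplitude on its vertex set $U$, divided by $\Omega^{|U|}$.

Apply Lemma 4 to $U$, with $J_f\ge2$ on $P$ and $J_f=1$ elsewhere. Keep one factor $\hat c_{J_f}$ for each $f\in P$ and bound the others by $c$. Since $|U|\le2q|P|$, we obtain
$$|z(P)|\le\varepsilon^{|P|}.$$

(c) *Cluster expansion.* We use the theorem of Kotecký and Preiss [23] in the following form. Write $\not\sim$ for incompatibility, and suppose that for all $P$
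$$\sum_{P'\not\sim P}|z(P')|\,e^{(1+\kappa)|P'|}\le|P|. \tag{8}$$
Then $\Xi_N=\exp\sum_X\varphi(X)$. The sum runs over clusters, that is, sets of polymers whose incompatibility graph is connected. The number $\varphi(X)$ depends only on the weights and incompatibilities within $X$. With $|X|=\sum_{P\in X}|P|$, it satisfies
$$\sum_{X\not\sim P}|\varphi(X)|\,e^{\kappa|X|}\le|P|. \tag{9}$$

A face has at most $D=18q$ neighbours, so it lies in at most $(eD)^s$ polymers of size $s$. Thus (8) holds once
$$(D+1)\sum_{s\ge1}\big(De^{2+\kappa}\varepsilon\big)^s\le1 .$$
This condition does not involve $\Sigma$ or $N$, and by (a) we may assume it.

(d) *The spectrum.* We extract the gap from the dependence on $N$, a standard use of cluster expansions (compare [24]). A face meets at most two neighbouring slabs. For $N\ge2$, a cluster with $|X|\le N$ therefore misses at least one of the $2N$ slabs. It lifts to the infinite stack of time steps, and each translation class of such lifts occurs $N$ times in $\mathcal C_N$.

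Let $\varphi_\infty$ be the sum of $\varphi$ over all translation classes of clusters in the infinite stack. It converges by (9). If $F$ is the number of faces per time step, (9) applied to single faces gives
$$\Big|\sum_X\varphi(X)-N\varphi_\infty\Big|\le2NFe^{-\kappa N}.$$
Put $\lambda=\Omega^{2V}e^{\operatorname{Re}\varphi_\infty}$. Since $\operatorname{tr}T^N\geq0$, we find for fixed $\Sigma$ and $N\to\infty$
$$\operatorname{tr}(T/\lambda)^N=1+O(Ne^{-\kappa N}).$$
As $T$ is positive and of trace class, this forces $\lambda_0=\lambda$ with multiplicity one. Any other eigenvalue $\lambda_1$ satisfies $(\lambda_1/\lambda_0)^N=O(Ne^{-\kappa N})$. Taking $N$-th roots removes the dependence on $\Sigma$ and gives $\lambda_1\le e^{-\kappa}\lambda_0$. ∎

## 7 Discussion

We have shown that the undeformed EPRL model has no bubble divergences on a large class of triangulations, although these contain a bubble around every interior edge. One barycentric subdivision brings any closed simplicial manifold into this class. There is no conflict with the divergence found for the self-energy [12, 13], whose internal faces have order two.

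This gives the transfer operator a meaning without regulators, and answers the question of [1] about its powers for the slabs considered here. Whenever $T\neq0$, the normalised powers converge to a projector. At fixed spatial triangulation its rank is finite, although the spin network space is infinite dimensional. In the regime of Theorem 4 the rank is one and the gap survives at arbitrarily large volume. This resembles the dominance of spin zero observed numerically for a version of the Barrett–Crane model [25]. Massless excitations above the ground state of these transfer operators can only occur outside that regime.

Several cases are not covered. With the unmodified vertex, our estimate does not reach triangles of order three, and hence not the tent move at a four-valent vertex. We have not treated the larger face amplitude $\dim(\rho)$ with $\mathrm d_e=1$, and on the product slicing we fall short of the amplitude $2j+1$. We make no claim of divergence in these cases. Finally, Theorem 4 gives no explicit value of $\gamma_0$ and says nothing about small $\gamma$ in Lorentzian signature. By Theorem 3 and Proposition 4, whether the gap closes there is now a question about a well defined, nonzero operator.

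## References

[1] B. Dittrich, F. Hellmann, W. Kamiński, *Holonomy spin foam models: boundary Hilbert spaces and time evolution operators*, arXiv:1209.4539.

[2] T. Thiemann, A. Zipfel, *Linking covariant and canonical LQG II: spin foam projector*, arXiv:1307.5885.

[3] J. Engle, E. Livine, R. Pereira, C. Rovelli, *LQG vertex with finite Immirzi parameter*, Nucl. Phys. B 799 (2008) 136.

[4] A. Perez, *Finiteness of a spinfoam model for Euclidean quantum general relativity*, arXiv:gr-qc/0011058.

[5] L. Crane, A. Perez, C. Rovelli, *Perturbative finiteness in spin-foam quantum gravity*, Phys. Rev. Lett. 87 (2001) 181301.

[6] J. W. Cherrington, *Finiteness and dual variables for Lorentzian spin foam models*, Class. Quantum Grav. 23 (2006) 701.

[7] J. D. Christensen, *Finiteness of Lorentzian 10j symbols and partition functions*, arXiv:gr-qc/0512004.

[8] W. J. Fairbairn, C. Meusburger, *Quantum deformation of two four-dimensional spin foam models*, arXiv:1012.4784.

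[9] J. Engle, R. Pereira, *Regularization and finiteness of the Lorentzian LQG vertices*, arXiv:0805.4696.

[10] W. Kamiński, *All 3-edge-connected relativistic BC and EPRL spin-networks are integrable*, arXiv:1010.5384.

[11] P. Donà, *Infrared divergences in the EPRL-FK spin foam model*, arXiv:1803.00835.

[12] A. Riello, *Self-energy of the Lorentzian EPRL-FK spin foam model of quantum gravity*, arXiv:1302.1781.

[13] P. Donà, P. Frisoni, E. Wilson-Ewing, *Radiative corrections to the Lorentzian EPRL spin foam propagator*, arXiv:2206.14755.

[14] P. Donà, P. Frisoni, *Summing bulk quantum numbers with Monte Carlo in spin foam theories*, arXiv:2302.00072.

[15] A. Miković, M. Vojinović, *A finiteness bound for the EPRL/FK spin foam model*, arXiv:1101.3294.

[16] M. Han, *Pure integral formula of spinfoam amplitude and curvature corrections in effective theory*, arXiv:2611.25033.

[17] M. Bruno, E. Colafranceschi, F. M. Mele, C. Rovelli, *The structure of the continuum limit of spin foams*, arXiv:2603.16999.

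[18] E. Bianchi, D. Regoli, C. Rovelli, *Face amplitude of spinfoam quantum gravity*, Class. Quantum Grav. 27 (2010) 185009.

[19] J. Edmonds, *Matroids and the greedy algorithm*, Math. Programming 1 (1971) 127.

[20] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992) 1893.

[21] S. Speziale, *Boosting Wigner's nj-symbols*, arXiv:1609.01632.

[22] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, *Phase transitions and reflection positivity. I*, Commun. Math. Phys. 62 (1978) 1.

[23] R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Commun. Math. Phys. 103 (1986) 491.

[24] D. A. Yarotsky, *Ground states in relatively bounded quantum perturbations of classical lattice systems*, Commun. Math. Phys. 261 (2006) 799.

[25] J. C. Baez, J. D. Christensen, T. R. Halford, D. C. Tsang, *Spin foam models of Riemannian quantum gravity*, Class. Quantum Grav. 19 (2002) 4627.
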